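# Mott insulators in large plaquette arrays: exact gap in gauge potentials and energy of spin-orbit frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-component bosonic Mott insulators with one atom per site, at second order in tunneling, on arbitrarily large lattices. For periodic $L\times L$ square lattices with even $L\ge20$, we prove that in any spin-dependent gauge potential the many-body gap equals the lowest eigenvalue of a single-particle magnetic Laplacian. We also determine the degeneracy of the first excited level. For uniform flux the gap tends to the lower edge of the Hofstadter spectrum. We then prove that, on any lattice and in any non-Abelian gauge field, the frustration energy is within a universal factor of its classical value. This fixes, up to constants, the energy of a balanced mixture in uniform flux and the ground-state energy with spin-orbit coupling of any strength.

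## I. Introduction

In a Mott insulator of two-component bosons only the spins remain free, and virtual tunneling couples them ferromagnetically [1]. A spin-dependent gauge potential or a spin-orbit coupling twists the exchange on each bond. Twists that do not cancel around closed loops frustrate the ferromagnet.

Martikainen [2] diagonalized this exchange Hamiltonian on single square and triangular plaquettes and found that its levels and degeneracies depend strongly on the gauge field. For large lattices there are classical phase diagrams [3,4] and calculations with one or two flipped spins, or magnons [5,6]. These do not control the full spectrum. Spin $1/2$ is far from the classical limit, and magnons attract each other, so a bound cluster could lie below the single-magnon levels.

Here we determine the low-lying level structure for arbitrarily many plaquettes. First, we show that on the square lattice every multi-magnon state lies strictly above the lowest single-magnon level, whatever the pattern of fluxes. This gives the gap and its degeneracy exactly. Second, we show that the quantum and classical frustration energies always agree within a universal factor.

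The closest precedent for the first result is Aldous' identity, proved by Caputo, Liggett and Richthammer [7]: without a gauge field, the gap of the ferromagnet is a one-magnon energy. Extensions to wreath products [8] concern the gap of a whole random walk. That gap is at most the field-free one, of order $L^{-2}$ here, whereas ours stays open at fixed flux. The recent Lee–Yang bound [9] allows our phases, but it is proportional to a Zeeman field, which is absent here.

For the second result, the classical limit of Lieb [10] and the product-state bounds of Refs. [11,12] have errors proportional to the total exchange. They give no information when the frustration is weak. At exactly zero frustration, ground states built from one- and two-site factors are known to exist [13]. To our knowledge, neither an exact gap in a gauge potential nor a multiplicative bound on the frustration energy has been obtained before.

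Section II sets up the model and two tools. Section III derives the exact gap. Section IV treats arbitrarily coupled plaquettes, and Sec. V applies the result to spin-orbit coupling. Section VI concludes.

## II. Formalism

There are $N$ sites, and any two are joined by at most one bond. The on-site repulsion $U$ is the same for all pairs of components. Tunneling along a bond is described by $-t_{ij}\hat\psi_i^\dagger V_{ij}\hat\psi_j+\mathrm{H.c.}$, where $t_{ij}>0$ and $V_{ij}=V_{ji}^\dagger$ is a $2\times2$ unitary matrix.

On a single bond $V_{ij}$ can be gauged away. Second-order tunneling then lowers the triplet by $4t_{ij}^2/U$ and leaves the singlet unshifted. Up to a constant, the effective Hamiltonian is

$$
H=\sum_{\langle ij\rangle}J_{ij}h_{ij},\qquad h_{ij}=1-\tau_{ij},\qquad \tau_{ij}(u\otimes v)=V_{ij}v\otimes V_{ji}u, \tag{1}
$$

with $J_{ij}=2t_{ij}^2/U$. We call its lowest eigenvalue $E_{\rm gs}\ge0$ the frustration energy.

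In a product $z$ of unit spinors $z_i$, with Bloch vectors $\boldsymbol\Omega_i$,

$$
\eta_{ij}\equiv\langle z|h_{ij}|z\rangle=1-|\langle z_i,V_{ij}z_j\rangle|^2=\tfrac14|\boldsymbol\Omega_i-R_{ij}\boldsymbol\Omega_j|^2, \tag{2}
$$

where $R_{ij}$ is the rotation induced by $V_{ij}$. The classical energy is $\mathcal E(z)=\sum J_{ij}\eta_{ij}$.

An overall phase of $V_{ij}$ drops out of Eq. (1), so a spin-dependent gauge potential can be written as $V_{ij}=\mathrm{diag}(1,e^{i\phi_{ij}})$. Let $b_i^\dagger$ turn component 1 into component 2, and put $n_i=b_i^\dagger b_i$, $\rho_i=\langle z|n_i|z\rangle$ and $f_i=\langle z|b_i|z\rangle$. Then $|f_i|^2=\rho_i(1-\rho_i)$ and

$$
\begin{aligned}
h_{ij}&=n_i+n_j-2n_in_j-(e^{i\phi_{ij}}b_i^\dagger b_j+\mathrm{H.c.}),\\
\eta_{ij}&=|f_i-e^{i\phi_{ij}}f_j|^2+(\rho_i-\rho_j)^2 .
\end{aligned} \tag{3}
$$

The magnon number $k=\sum_i n_i$ is now conserved, and $E_k$ denotes the lowest energy at given $k$. Exchanging the components and complex conjugating leaves $H$ invariant, so sectors $k$ and $N-k$ have the same spectrum.

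**Removing a site.** Take $d$ distinct neighbors $j$ of a site $i$. Let $h^{(i)}_{jj'}$ be the exchange term with link $V_{ji}V_{ij'}$. Then

$$
\sum_j h_{ij}\ge\frac1d\sum_{j<j'}h^{(i)}_{jj'} . \tag{4}
$$

This is a special case of the octopus inequality [7], and it has a short proof. The bonds form a tree, so we may set $V_{ij}=1$, which gives $h_{ij}=\frac12-2\mathbf s_i\cdot\mathbf s_j$. If the neighbors have total spin $S$, the left side is at least $d/2-S$. The right side equals $(d/2-S)(d/2+S+1)/d$. It vanishes for $S=d/2$, and otherwise $d/2+S+1\le d$.

**The closest product state.** Given a vector $\psi\neq0$, choose a product state $z$ that maximizes $|\langle\psi|z\rangle|$, and rescale $\psi$ so that $\langle\psi|z\rangle=1$. Write $z_i=(u_i,v_i)$, and let $\xi_i=(-\bar v_i,\bar u_i)$ be the orthogonal spinor. Replacing each $z_i$ by $z_i+\zeta_i\xi_i$, maximality gives

$$
\Big|1+\sum_i a_i\zeta_i+\sum_{i<j}a_{ij}\zeta_i\zeta_j+\dots\Big|^2\le\prod_i(1+|\zeta_i|^2),
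$$

where $a_i$ and $a_{ij}$ are the overlaps of $\psi$ with one and two spins of $z$ flipped. Extend $a_{ij}$ to a symmetric matrix $a$ with zero diagonal.

At first order the inequality forces $a_i=0$. At second order it gives $|\zeta^Ta\zeta|\le|\zeta|^2$. Polarization then gives $|\zeta^Ta\zeta'|\le\frac12(|\zeta|^2+|\zeta'|^2)$. Hence

$$
a_i=0,\qquad \|a\|\le1 . \tag{5}
$$

For $V_{ij}=1$, put $c=\langle z_i,z_j\rangle$ and $[ij]=u_iv_j-v_iu_j$. Then $z_j=cz_i+[ij]\xi_i$ and $z_i=\bar cz_j-[ij]\xi_j$. The single flips drop out by Eq. (5), leaving

$$
\langle\psi|h_{ij}|z\rangle=\eta_{ij}+[ij]^2a_{ij},\qquad |[ij]|^2=\eta_{ij}. \tag{6}
$$

A local change of gauge alters only the phases of the $a_{ij}$. Thus Eq. (6) holds for any link, in a gauge where that link is $1$.

If $\psi$ is an eigenvector of a sum of exchange terms, its eigenvalue is the corresponding sum of the quantities (6). If $\psi$ has magnon number $k$, then $a_i=0$ also gives

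$$
k=\langle\psi|\textstyle\sum_i n_i|z\rangle=\sum_i\rho_i . \tag{7}
$$

The vanishing of single excitations is familiar from best-overlap orbitals in quantum chemistry [14]. Our bounds come from combining it with the norm bound in Eq. (5).

## III. Gap in a gauge potential

Consider the periodic $L\times L$ square lattice with equal couplings $J$ and arbitrary phases. Let $T_{ij}=e^{i\phi_{ij}}$ on bonds and $T_{ij}=0$ otherwise. A single magnon has Hamiltonian $J(4-T)$. Let $\lambda$ be the lowest eigenvalue of $4-T$ and $D$ its multiplicity. The lattice is bipartite, so $\lambda=4-\|T\|$. Also $\lambda>0$ unless the phases are a pure gauge.

**Result 1.** *Let $L\ge20$ be even and $\lambda>0$. Then*

$$
E_0=E_N=0,\qquad E_1=E_{N-1}=J\lambda,\qquad E_k>J\lambda\quad(2\le k\le N-2). \tag{8}
$$

*In the full spin space, the ground level is therefore doubly degenerate, the gap is exactly $J\lambda$, and the first excited level has degeneracy exactly $2D$.*

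For uniform flux $2\pi\alpha$ per plaquette, with $\alpha=p/q$ in lowest terms and $q$ dividing $L$, magnetic translations make $D$ a multiple of $q$. As $L\to\infty$ the gap tends to the lower edge of the Hofstadter spectrum [15] of $J(4-T)$. At $\alpha=1/2$ this is $(4-2\sqrt2)J$.

Unlike Aldous' identity, Eq. (8) does not hold on every graph. Join two lattices with $\alpha=1/2$ by one bond. A single magnon still costs at least $(4-2\sqrt2)J>J$, but filling the two lattices with different components costs only $J$.

Only the strict inequality in Eq. (8) needs proof. We set $J=1$ and proceed in five steps.

**1. An upper bound on $\lambda$.** Take one closed row of the lattice. At every second site attach two vertical teeth of length three. This subgraph has a single cycle, so in a suitable gauge the teeth carry no phase and all row bonds carry the same phase, of modulus at most $\pi/L$.

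Give the row alternating amplitudes $20$ and $16$, with $20$ at the roots of the teeth. Give each tooth amplitudes $10,5,2$. This trial function shows that

$$
\|T\|\ge\frac{1280\cos(\pi/L)+1040}{914}>2.52,\qquad\text{so}\qquad\lambda<1.48 . \tag{9}
$$

**2. Removing one sublattice.** Call the sublattices $A$ and $B$, each with $M=L^2/2$ sites. Applying Eq. (4) at every site of $A$ gives

$$
H\ge H_B=\frac14\sum_{i\in A}K_i,\qquad K_i=\sum_{j<j'}h^{(i)}_{jj'} .
$$

The operator $H_B$ acts only on $B$. By Eq. (3),

$$
H_B=\sum_{j,j'}\Lambda_{jj'}b_j^\dagger b_{j'}-\frac12\sum_{j<j'}c_{jj'}n_jn_{j'},\qquad\Lambda=\Big(4-\frac{T^2}4\Big)\Big|_B ,
$$

where $c_{jj'}\le2$ counts common neighbors. The lowest eigenvalue of $\Lambda$ is $\mu=\lambda(2-\lambda/4)$.

Let $g_\ell$ be the lowest energy of $H_B$ with $\ell$ magnons on $B$. Then $g_\ell=g_{M-\ell}$, $g_0=0$ and $g_1=\mu$. Since $\Lambda-\mu\ge0$,

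$$
g_\ell\ge\ell\mu-\tfrac12\ell(\ell-1). \tag{10}
$$

Steps 3 and 4 show that $g_\ell>\lambda$ for $2\le\ell\le M-2$.

**3. A four-site inequality.** For any $\psi$ and its closest product state $z$, we claim that

$$
\mathrm{Re}\langle\psi|K_i|z\rangle\ge\kappa\langle z|K_i|z\rangle,\qquad\kappa=\frac{3-\sqrt3}4>0.3169 . \tag{11}
$$

Gauge away the links of $K_i$. Choose a common spin basis in which the sum over its four sites is $\Gamma=\sum_j z_jz_j^\dagger=\mathrm{diag}(4-r,r)$, with $0\le r\le2$. The Cauchy–Binet formula gives $\langle z|K_i|z\rangle=\det\Gamma=r(4-r)$. For $r=0$ all the brackets $[jj']$ vanish, so assume $r>0$.

Put $s=\sum_j|v_j|^4$ and $\delta=4-2r$. Then $\sum_j|u_j|^4=s+\delta$ and $\sum_j|u_jv_j|^2=r-s$. By Eq. (5), the correction term in Eq. (6) obeys

$$
\Big|\sum_{j<j'}[jj']^2a_{jj'}\Big|=\Big|\sum_{j,j'}(u_j^2v_{j'}^2-u_jv_ju_{j'}v_{j'})a_{jj'}\Big|\le\sqrt{s(s+\delta)}+r-s .
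$$

The condition $\det(\Gamma-z_jz_j^\dagger)\ge0$ reads $\delta|v_j|^2\le r(3-r)$. It implies $\delta s\le3r^2$. Using also $\sqrt3r+\delta\le4$,

$$
\sqrt{s(s+\delta)}-s=\frac{\delta}{1+\sqrt{1+\delta/s}}\le\frac{\sqrt3r\delta}{\sqrt3r+\delta}\le\sqrt3r-\frac34r^2 .
$$

The correction is thus at most $(1+\sqrt3)r-\frac34r^2\le\frac{1+\sqrt3}4r(4-r)$. This proves Eq. (11).

**4. Two or more magnons on $B$.** Apply Eq. (11) to the lowest eigenvector of $H_B$ with $\ell$ magnons. By Eqs. (3) and (7),

$$
g_\ell/\kappa\ge\langle f,\Lambda f\rangle+\langle\rho,\Lambda_0\rho\rangle\ge\mu(\ell-\|\rho\|^2)+\langle\rho,\Lambda_0\rho\rangle,\qquad\sum_j\rho_j=\ell,
$$

where $\Lambda_0$ is $\Lambda$ without phases. For any $0<\beta\le\min(\lambda,1)$ we may lower $\mu$ to $\nu=\beta(2-\beta/4)$, because $\ell\ge\|\rho\|^2$.

We now split off the long wavelengths, as in Nash's inequality [16]. The plane waves on $B$ can be labeled by $\mathbf p=2\pi\mathbf m/L\in(-\pi,\pi]^2$ with $\varepsilon_{\mathbf p}=4-2\cos p_x-2\cos p_y\le4$. Their eigenvalues under $\Lambda_0$ are $\varepsilon_{\mathbf p}(2-\varepsilon_{\mathbf p}/4)$, which is at least $\nu\min(1,\varepsilon_{\mathbf p}/\beta)$. Each normalized plane wave has squared overlap at most $\ell^2/M$ with $\rho$. Therefore

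$$
g_\ell\ge\kappa\nu\ell\Big[1-\frac\ell M\sum_{\mathbf p}(1-\varepsilon_{\mathbf p}/\beta)_+\Big].
$$

If $\varepsilon_{\mathbf p}<1$, both components of $\mathbf p$ are below $\pi/3$ in modulus, and then $\varepsilon_{\mathbf p}\ge9|\mathbf p|^2/\pi^2=18|\mathbf m|^2/M$. The sum is thus at most $G(\beta M/18)$, where

$$
G(X)=\sum_{\mathbf m\in\mathbb Z^2}(1-|\mathbf m|^2/X)_+\le\max(1,12X/7).
$$

To check this bound, note that $G=1$ for $X\le1$. On $[1,2]$ we have $G=5-4/X\le25X/16$, and on $[2,4]$ we have $G=9-12/X\le27X/16$. For $X\ge4$, Jensen's inequality on each unit cell gives

$$
XG\le\int(X+\tfrac16-|\mathbf q|^2)_+\,d^2q=\tfrac\pi2(X+\tfrac16)^2<\tfrac{12}7X^2 .
$$

We arrive at

$$
g_\ell\ge\kappa\,\ell\beta\,(2-\beta/4)\big[1-\max(\ell/M,\,2\ell\beta/21)\big]. \tag{12}
$$

For $\ell\le5$, take $\beta=\min(\lambda,1)$ and use $M\ge200$. The two bounds then cover the whole range (9):

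| $\ell$ | Eq. (12) gives | Eq. (10) gives $g_\ell>\lambda$ for |
|---|---|---|
| 2 | $g_2>1.07\beta$ if $\lambda\le1/2$ | $\lambda\ge1/2$ |
| 3 | $g_3>1.18\beta$ | $\lambda>2/3$ |
| 4 | $g_4>1.37\beta$ | $\lambda>1$ |
| 5 | $g_5>1.45\beta$ | $\lambda\ge1.4$ |

For $6\le\ell\le M/2$, take $\beta=\min(\lambda,21/(4\ell))\le7/8$. The bracket in Eq. (12) is at least $1/2$, so $g_\ell\ge\frac{57}{64}\kappa\ell\beta$. This exceeds $1.69\lambda$ if $\beta=\lambda$, and it exceeds $1.48>\lambda$ otherwise. With $g_\ell=g_{M-\ell}$, we conclude that $g_\ell>\lambda$ for all $2\le\ell\le M-2$.

**5. Restoring the full lattice.** Suppose that $H\psi=E\psi$ with $\|\psi\|=1$, $2\le k\le N-2$ and $E\le\lambda$. Write $\psi=\sum_\ell\psi_\ell$ according to the number of magnons on $B$. In $\psi_0$ no two magnons are adjacent, so

$$
(4k-E)\psi_0=\sum_{i\in A,\,j\in B}T_{ij}b_i^\dagger b_j\psi_1 .
$$

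Take the inner product with $\psi_0$, and use $\sum_{i\in A}\|b_i\psi_0\|^2=k\|\psi_0\|^2$ and $\sum_{j\in B}\|b_j\psi_1\|^2=\|\psi_1\|^2$. This gives

$$
(4k-E)\|\psi_0\|\le(4-\lambda)\sqrt k\,\|\psi_1\| .
$$

Since $4k-E\ge k(4-\lambda)$, it follows that $\|\psi_0\|^2\le\frac12\|\psi_1\|^2$. Exchanging the components gives $\|\psi_M\|^2\le\frac12\|\psi_{M-1}\|^2$. Hence

$$
E\ge\sum_\ell g_\ell\|\psi_\ell\|^2\ge\min\Big(\tfrac23\mu,\ \min_{2\le\ell\le M-2}g_\ell\Big)>\lambda,
$$

where $\frac23\mu>\lambda$ because $\lambda<2$. This contradiction proves Result 1.

## IV. Arbitrarily coupled plaquettes

We now allow any graph, any positive couplings and any links. This includes plaquettes joined by barriers of unequal height. Call a bond *dominant* at a site if its coupling exceeds the sum of the other couplings there. Let $\mathcal E_{\rm gs}$ be the minimum of $\mathcal E(z)$, and let $\mathcal E_k$ be its minimum subject to $\sum_i\rho_i=k$.

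**Result 2.** *With $C=60$,*

$$
\mathcal E_{\rm gs}/C\le E_{\rm gs}\le\mathcal E_{\rm gs}. \tag{13}
$$

*If the links are diagonal, then for every $0\le k\le N$,*

$$
\mathcal E_k/C\le E_k\le3\mathcal E_k . \tag{14}
$$

*If no bond is dominant at any site, one can take $C=10$.*

**Two adjacent bonds.** For bonds $e=ij$ and $e'=ij'$, write $h_{e''}=h^{(i)}_{jj'}$. Equation (4) with $d=2$ gives

$$
h_e+h_{e'}\ge Y_{ee'}\equiv\tfrac12h_e+\tfrac12h_{e'}+\tfrac14h_{e''}.
$$

Consider the three weights $2\eta_e$, $2\eta_{e'}$ and $\eta_{e''}$, with sum $w$. By Eq. (2), the three numbers $\sqrt\eta$ obey the triangle inequality. Hence $2\eta_e\le3(2\eta_{e'}+\eta_{e''})$, likewise for $e'$, and $\eta_{e''}\le2\eta_e+2\eta_{e'}$. No weight therefore exceeds $3w/4$.

Any two of the three amplitudes $a_e,a_{e'},a_{e''}$ lie in a common row of $a$. By Eq. (5), the two largest moduli $a_{(1)}\ge a_{(2)}$ satisfy $a_{(1)}^2+a_{(2)}^2\le1$. The weighted sum of all three moduli is then at most

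$$
(\tfrac34a_{(1)}+\tfrac14a_{(2)})w\le\tfrac{\sqrt{10}}4w\le\tfrac45w .
$$

Equation (6) now yields

$$
\mathrm{Re}\langle\psi|Y_{ee'}|z\rangle\ge w/20\ge(\eta_e+\eta_{e'})/10 . \tag{15}
$$

**Lower bounds.** At each site $i$, reduce a dominant coupling, if there is one, to the sum of the others. Call the resulting couplings $J_e^i$. Lay them out as consecutive arcs filling a circle. No arc is longer than half the circle.

Let $\omega^i_{ee'}$ be the length of the part of arc $e$ that is antipodal to arc $e'$. These numbers are symmetric, and $\sum_{e'\ne e}\omega^i_{ee'}=J^i_e$. With $\tilde J_{ij}=(J^i_{ij}+J^j_{ij})/2\le J_{ij}$, we obtain

$$
H\ge\sum_e\tilde J_eh_e=\frac12\sum_i\sum_{e<e'}\omega^i_{ee'}(h_e+h_{e'})\ge H'\equiv\frac12\sum_i\sum_{e<e'}\omega^i_{ee'}Y_{ee'} .
$$

Let $\psi$ be the lowest eigenvector of $H'$, either overall or in sector $k$. By Eq. (15), its eigenvalue is at least $\frac1{10}\sum_e\tilde J_e\eta_e$. In the second case $z$ also satisfies Eq. (7). Without dominant bonds $\tilde J=J$, and we obtain $C=10$.

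In general, let $\mathcal D$ be the set of bonds that are dominant at both ends. No two of them share a site. A bond $e\notin\mathcal D$ has $J_e\le2\tilde J_e$. For $e\in\mathcal D$, the couplings of the adjacent bonds sum to $2\tilde J_e$.

For each $e=ij\in\mathcal D$, move $\boldsymbol\Omega_i$ and $R_{ij}\boldsymbol\Omega_j$ to a common point on a shortest arc between them. For diagonal links, choose the point that preserves $\rho_i+\rho_j$, which exists by continuity. The energy of $e$ becomes zero, and neither vector moves farther than their original separation.

By the triangle inequality, any other bond $e'$ now has $\eta$ at most $3(\eta_{e'}+\sum_e\eta_e)$. Here the sum runs over the at most two bonds of $\mathcal D$ adjacent to $e'$. The new product state therefore has classical energy at most $6\sum_e\tilde J_e\eta_e$. This gives $C=60$.

**Upper bounds.** The upper bound in Eq. (13) is variational. For Eq. (14), project the optimal product state onto sector $k$.

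In the product state, the magnon number $Z$ is a sum of independent Bernoulli variables with integer mean $k$. By Darroch's theorem [17], $k$ is then a most probable value. Put $Z'=Z-n_i-n_j$. Since $h_{ij}$ vanishes unless $n_i+n_j=1$, its expectation in the normalized projected state is

$$
\eta_{ij}\Pr(Z'=k-1)/\Pr(Z=k).
$$

Some value $r$ of $n_i+n_j$ has probability at least $1/3$. Hence $\Pr(Z=k)\ge\Pr(Z=k-1+r)\ge\frac13\Pr(Z'=k-1)$. This completes the proof of Result 2.

**Higher filling.** With $\bar n\ge2$ atoms per site, $h_{ij}$ is summed over the $\bar n^2$ pairs of atoms and acts on states symmetric within each site. Maximize the overlap over products of coherent states $z_i^{\otimes\bar n}$.

Single flips again vanish, and the polarized inequality before Eq. (5) holds for $\zeta,\zeta'$ constant within each site. Taking them to be the indicators of sites $i$ and $j$ gives $\bar n^2|a_{ij}|\le\bar n$. Equation (6) then gives

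$$
(1-1/\bar n)\,\mathcal E_{\rm gs}\le E_{\rm gs}\le\mathcal E_{\rm gs}. \tag{16}
$$

This argument also allows parallel bonds, and in that class the factor is optimal. Two sites joined by the three links $i\sigma_x,i\sigma_y,i\sigma_z$ have $H=J(3\bar n^2/2+2\mathbf S_1\cdot\mathbf S_2)$. Thus $E_{\rm gs}=J(\bar n^2-\bar n)$ and $\mathcal E_{\rm gs}=J\bar n^2$. At $\bar n=1$, this example shows why Result 2 excludes parallel bonds.

**Balanced mixtures.** Reference [2] studied equal populations on one square plaquette. On the periodic square lattice with even $L\ge4$, equal couplings and uniform flux $0<\alpha\le1/2$, we find

$$
c_1JL\sqrt\alpha\le E_{N/2}\le c_2JL\sqrt\alpha, \tag{17}
$$

with universal constants $c_1,c_2>0$. The energy scales like that of a domain wall between the two components. By Eq. (14) it suffices to prove this for $\mathcal E_{N/2}$. Set $J=1$, and note that flux quantization implies $\alpha L^2\ge1$.

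For the upper bound, use two straight walls half a period apart, with the roles of the components reversed. Let the polar angle turn linearly across a width $W=\lceil\alpha^{-1/2}/2\rceil$. In each wall choose a gauge with no phases across the wall and phases $O(\alpha W+1/L)$ along it, and set the azimuth to zero. Each of the $O(LW)$ wall bonds costs $O(W^{-2}+\alpha^2W^2+L^{-2})=O(\alpha)$, as required.

For the lower bound we first show that $\lambda\ge\alpha$. The covariant shifts satisfy $S_xS_y=e^{2\pi i\alpha}S_yS_x$. The lowest normalized one-magnon state $\chi$ has $\lambda=\|(1-S_x)\chi\|^2+\|(1-S_y)\chi\|^2$. The Cauchy–Schwarz inequality gives $|\langle[S_x,S_y]\rangle|\le\lambda$ and $\mathrm{Re}\langle S_yS_x\rangle\ge1-\lambda$. Thus $\lambda\ge2\sin(\pi\alpha)(1-\lambda)$, which implies $\lambda\ge\alpha$. By Eq. (3),

$$
\mathcal E\ge\alpha P+\sum_{\langle ij\rangle}(\rho_i-\rho_j)^2,\qquad P=\sum_i\rho_i(1-\rho_i).
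$$

If $P\ge N/16$, then $\mathcal E\ge L\sqrt\alpha/16$. Otherwise, for $1/4\le\rho_*\le3/4$, the size of the set $\{\rho>\rho_*\}$ differs from $N/2$ by at most $4P\le N/4$. Any such set has at least $L$ boundary bonds [18].

Let $\tilde\rho$ be $\rho$ clipped to $[1/4,3/4]$. Integrating over $\rho_*$ gives $\sum_{\langle ij\rangle}|\tilde\rho_i-\tilde\rho_j|\ge L/2$. On each contributing bond, either $|\rho_i-\rho_j|\ge1/2$ or one end has $\rho(1-\rho)\ge3/16$. In both cases

$$
\sqrt\alpha\,|\tilde\rho_i-\tilde\rho_j|\le3\big[(\rho_i-\rho_j)^2+\alpha\rho_i(1-\rho_i)+\alpha\rho_j(1-\rho_j)\big].
$$

Summing over bonds gives $\mathcal E\ge L\sqrt\alpha/24$, which proves Eq. (17).

## V. Lattices with spin-orbit coupling

As in Refs. [2,4], let the link in direction $\gamma=x,y$ be $e^{i\theta_\gamma\sigma_\gamma}$, and take equal couplings.

A single plaquette has only one loop. The product of its links can be diagonalized, so it is equivalent to a plaquette in a gauge potential and has $E_{\rm gs}=0$. At $\theta_x=\theta_y=\pi/2$ the product is $-1$. The levels are then those without spin-orbit coupling, namely $0,2J,4J,6J$ with degeneracies $5,7,3,1$. This differs from the complete degeneracy reported at that point in Ref. [2].

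The extended lattice is frustrated. For the periodic square lattice with even $L\ge4$, and for all angles,

$$
\frac{Jm}{140}\le\frac{E_{\rm gs}}N\le Jm,\qquad m=\min(\sin^2\theta_x,\cos^2\theta_x,\sin^2\theta_y,\cos^2\theta_y). \tag{18}
$$

For the upper bound, let all spins point along $y$, either uniformly or with a sign that alternates between columns. The $y$ bonds cost nothing, and each $x$ bond costs $J\sin^2\theta_x$ or $J\cos^2\theta_x$, respectively. Interchanging the axes gives the other two values.

For the lower bound, we relax the classical problem to $\sum_i|\boldsymbol\Omega_i|^2=N$, following Luttinger and Tisza [19]. Then $\mathcal E_{\rm gs}/(NJ)$ is at least the smallest eigenvalue, over all $\mathbf p$, of $Q_x+Q_y$, where

$$
Q_\gamma=\tfrac14(1-e^{ip_\gamma}R_\gamma)^\dagger(1-e^{ip_\gamma}R_\gamma).
$$

The eigenvalues of $Q_\gamma$ are $\sin^2(p_\gamma/2+j\theta_\gamma)$ with $j=0,\pm1$. Its eigenvectors are the spin-1 states along $\gamma$.

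At most one of these eigenvalues lies below $m/4$. This follows from $|\sin(\vartheta-\vartheta')|\le|\sin\vartheta|+|\sin\vartheta'|$, since $\sin^2\theta_\gamma\ge m$ and $\sin^22\theta_\gamma\ge m$. Thus $Q_\gamma\ge\frac m4(1-\Pi_\gamma)$, where $\Pi_\gamma$ projects onto one spin-1 state along $\gamma$.

Spin-1 states along perpendicular axes have overlap at most $1/\sqrt2$, so $\|\Pi_x+\Pi_y\|\le1+1/\sqrt2$. Therefore

$$
Q_x+Q_y\ge\tfrac m4(1-1/\sqrt2)\ge m/14 .
$$

Equation (13) with $C=10$ now gives Eq. (18).

For weak Rashba coupling, $\theta_x=\theta_y=\theta$, the energy per site is thus of order $J\theta^2$. On any fixed open cluster the loop products are $1+O(\theta^2)$, and the energy is only $O(J\theta^4)$. The leading frustration energy is therefore invisible in any fixed number of plaquettes.

## VI. Conclusions

We have extended the plaquette calculations of Ref. [2] to lattices of unbounded size. On the periodic square lattice, the gap and first excited degeneracy in any spin-dependent gauge potential follow exactly from a single-particle problem. On any lattice, classical spins give the frustration energy within a universal factor, however weak the frustration is.

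These results concern the second-order Hamiltonian with equal on-site interactions. The constants in Result 2 are not optimized, and the condition $L\ge20$ comes from the estimates rather than from a known counterexample. We have not treated the exact gap with open boundaries, or the dynamics of resonating valence bond states. Open boundaries would be the natural next case, since experimental plaquette arrays have edges.
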